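# The Calderón problem for conormal potentials: the sharp range of orders

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we find the full range of orders for which a conormal potential is determined by boundary measurements. If the singular submanifold has codimension at least two, no restriction on the order is needed. On a hypersurface, every singularity weaker than the inverse square of the distance is allowed, and uniqueness can fail for the inverse square itself. The results hold in all dimensions $n\ge2$, with measurements on an arbitrarily small part of the boundary.

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain and $\Gamma\subset\partial\Omega$ a nonempty open set. All functions are real. For a submanifold $H=\{F=0\}$ of codimension $k$, the class $I^\mu(H)$ consists of locally finite sums of distributions
$$\int_{\mathbb R^k}e^{iF(x)\cdot\theta}a(x,\theta)\,d\theta,\qquad a\in S^\mu_{1,0}.\tag{1.1}$$
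These are $O(\operatorname{dist}(x,H)^{-k-\mu})$ off $H$ when $\mu>-k$, and $\delta_H$ has order $0$. Greenleaf, Lassas and Uhlmann [9] proved uniqueness for $\mu<1-k$, $n\ge3$ and $\Gamma=\partial\Omega$. They also gave counterexamples on hypersurfaces, with the blow-up rates of orders $\mu>1$.

We allow any compact singular set $H=S\cup Z\subset\Omega$ such that $Z$ is compact, $\mathcal H^{n-1}(Z)=0$, and $S=H\setminus Z$ is a smooth hypersurface. Thus $Z$ contains the pieces of higher codimension, as well as edges and crossings, and $\Omega\setminus Z$ is connected. A *potential* $q$ is smooth off $H$ and vanishes near $\partial\Omega$. Nothing is assumed about its behavior at $Z$. Near $S$ we use normal coordinates $(s,t)$, where $t$ is the signed distance.

**Definition 1.1.** A function $\gamma$ defined near $S$, smooth and positive off $S$, is a *conormal weight* if locally it is in the Muckenhoupt class $A_2$ and satisfies, for small $t\neq0$,
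$$|t||\nabla\log\gamma|+t^2|\nabla^2\log\gamma|\le C,\qquad |\nabla_s\log\gamma|\le C\log(1/|t|).\tag{1.2}$$
A potential is *penetrable* if it is given with a conormal weight for which $V=q+\gamma^{-1/2}\Delta\gamma^{1/2}$, computed off $S$, is locally bounded near $S$. For $u,f\in L^2_{loc}$ on an open subset of $\Omega\setminus Z$, we write $Pu=f$ if $(\Delta+q)u=f$ off $S$ and, near $S$, the function $v=\gamma^{-1/2}u$ is a weak solution in $H^1_{loc}(\gamma)$ of
$$\nabla\cdot\gamma\nabla v+\gamma Vv=\gamma^{1/2}f.\tag{1.3}$$

By Prop. 2.1, every $q\in I^\mu(S)$ with $\mu<1$ is penetrable. For $\mu<\frac12$ we choose the weight so that (1.3) is the usual weak form of the Schrödinger equation. For $\mu\ge\frac12$ the product $qu$ must be renormalized on $S$. The weight records this choice of transmission condition, and any choice is allowed.

As in [9], Cauchy data are taken relative to a space on which Green's formula holds. Let $\mathcal D$ consist of the functions $u$ on $\Omega\setminus Z$ which are $H^1$ near $\partial\Omega$ and for which $Pu$ lies in $L^2(\Omega)$ and vanishes near $Z$.

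**Definition 1.2.** A subspace $X\subset\mathcal D$ is *admissible* if the following hold.

(X1) It contains every element of $\mathcal D$ that vanishes near $Z$.

(X2) $\int_\Omega(wPu-uPw)=\int_{\partial\Omega}(w\partial_\nu u-u\partial_\nu w)$ for $u,w\in X$.

(X3) The space $\mathcal N=\{u\in X:Pu=0,\ u|_{\partial\Omega}=0\}$ is finite dimensional. If $f\in L^2$ vanishes near $Z$ and $f\perp\mathcal N$, then $Pu=f$, $u|_{\partial\Omega}=0$ has a solution in $X$.

The local Cauchy data are
$$\mathcal{CD}^\Gamma=\{(u|_{\partial\Omega},\partial_\nu u|_\Gamma):u\in X,\ Pu=0,\ \operatorname{supp}u|_{\partial\Omega}\subset\Gamma\}.$$

If $Z=\emptyset$, then $X=\mathcal D$. In general, each self-adjoint Dirichlet realization of $P$ with $0$ outside its essential spectrum gives an admissible space. Examples are point interactions and the Friedrichs extension for a repulsive singularity of any order. Every penetrable potential has an admissible space (Remark 4.2). We say that $P_1=P_2$ on an open set if the equations $P_1u=f$ and $P_2u=f$ have the same local solutions there.

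**Theorem 1.** *For $j=1,2$, let $q_j$ be a penetrable potential with singular set $H_j=S_j\cup Z_j$, and let $X_j$ be admissible. Suppose that $\mathcal{CD}^\Gamma_1=\mathcal{CD}^\Gamma_2$. Then $P_1=P_2$ on $\Omega\setminus(Z_1\cup Z_2)$, and in particular $q_1=q_2$ off $H_1\cup H_2$. Moreover, $X_1$ and $X_2$ contain the same functions $u$ with $Pu=0$ near $Z_1\cup Z_2$.*

*This applies to $q_j\in I^{\mu_j}(H_j)$, with $H_j$ a compact submanifold of codimension $k_j$, whenever*
$$k_j\ge2\ \text{ and }\ \mu_j\in\mathbb R,\qquad\text{or}\qquad k_j=1\ \text{ and }\ \mu_j<1.$$
*If $\mu_j<0$ in the first case and $\mu_j<\frac12$ in the second, then $q_1=q_2$ in $\mathcal D'(\Omega)$.*

Outside these last ranges, the distribution $q$ does not by itself define an equation on $H$. Its part on $H$ is replaced by the transmission condition or by $X$, and the theorem recovers both.

For a conductivity $\gamma$, let $Q_\gamma(g)$ be the infimum of $\int\gamma|\nabla v|^2$ over $v\in W^{1,1}_{loc}(\Omega\setminus Z)$ with $v|_{\partial\Omega}=g$.

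**Theorem 2.** *For $j=1,2$, let $\gamma_j$ be smooth and positive off $H_j$, equal to $1$ near $\partial\Omega$, and a conormal weight along $S_j$. If $Q_{\gamma_1}(g)=Q_{\gamma_2}(g)$ for all $g\in H^{1/2}(\partial\Omega)$ supported in $\Gamma$, then $\gamma_1=\gamma_2$ almost everywhere.*

Theorem 2 covers $\gamma=|t|^{a(s)}e^{b}$, where $a$ is smooth with $|a|<1$ and all $(t\partial_t)^i\partial_s^\alpha b$ are bounded. This includes the positive elements of $I^{-1-\epsilon}(S)$, which are only $C^\epsilon$, as well as conductivities that vanish or blow up on $S$. The bounds $\mu<1$ and $|a|<1$ are both sharp. We do not decide logarithmically borderline cases such as $\gamma=|t|\log^2|t|$.

Uniqueness for smooth coefficients with $n\geq3$ is due to Sylvester and Uhlmann [17], and the Lipschitz case to [11] and [3]. Caro and García [2] treated $\delta$-shell potentials, for which $k=1$ and $\mu=0$. With full data, Chen, Jiang, Liu and Tao [5] recently reached uniformly elliptic conductivities in $W^{1,2}$ and in Hölder classes down to $C^{1/2}$, and conductivities with $\log\gamma\in W^{1,n}$. On the conormal scale for a hypersurface, these results stop at $\mu=\frac12$, and they exclude $|t|^a$ for every $a\ne0$. For general bounded measurable conductivities, uniqueness holds in the plane [1] and fails in three dimensions [15]. Uniqueness from an arbitrary boundary patch was proved in [13] for $n=2$ and by OpenAI [14] for smooth metrics with $n\ge3$. Cârstea, Feizmohammadi, Krupchyk and Uhlmann [4] obtained it for bounded potentials; see also [8].

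We follow the strategy of [14] and [4]. Suppose that the two operators and their Green functions agree on one side $U$ of a hypersurface. The mixed kernel
$$K(x,y)=G_1(x,y)\quad(y\in U),\qquad K(x,y)=G_2(x,y)\quad(x\in U)\tag{1.4}$$
solves the first equation in $x$ and the second in $y$. If $K$ continues to all $x\ne y$, then
$$Tu(x)=\int K(x,y)P_2(\chi u)(y)\,dy,\tag{1.5}$$
with $\chi$ a cutoff, is a local operator taking solutions of $P_2$ to solutions of $P_1$. If $K$ also grows only polynomially at the diagonal, then $T$ and its inverse are differential operators. They must then have order zero, and $q_1=q_2$ follows.

The kernel (1.4), its continuation from a cross, and the use of negatively curved conformal metrics come from [14]. The multiplier in Lemma 3.4 comes from [4]. At points where both potentials are smooth, the local uniqueness statement is also contained in those works. Our task is to pass through $S$, where $q$ may be as large as $t^{-2}$. The new ingredients are propagation of smallness across $S$ (§2), metrics whose curvature absorbs such potentials (§3), and the finite order argument (§4), which avoids boundary determination on $S$. The counterexamples are in §5.

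## 2. Continuation across a conormal singularity

**Proposition 2.1.** (i) *Every $q\in I^\mu(S)$ with $\mu<1$ is penetrable. If $\mu<\frac12$, the weight can be chosen so that (1.3) is the weak form of $(\Delta+q)u=f$ on $H^1_{loc}$.*

(ii) *If $q+ct^{-2}$ is bounded and $-\frac14<c<\frac34$, then $q$ is penetrable.*

**Proof.** (i) Fix an irrational $\epsilon\in(0,1)$ with $\epsilon\le1-\mu$, taking $\epsilon>\frac12$ if $\mu<\frac12$. Let $\mathcal A^\beta$ be the class of functions off $S$ all of whose derivatives $(t\partial_t)^i\partial_s^\alpha$ are $O(|t|^\beta)$. A parametrix gives $w\in I^{-1-\epsilon}(S)$ with $\Delta w+q\in C^\infty$. The tangential derivatives of $w$ are bounded, and $\nabla w\in\mathcal A^{\epsilon-1}$. Hence
$$V(w):=q+\Delta w+|\nabla w|^2\in\mathcal A^{\beta-2},\qquad\beta=2\epsilon.$$

Suppose that $V(w)\in\mathcal A^{\beta-2}$, with $\beta<2$ a multiple of $\epsilon$. Solve $\partial_t^2w'=-V(w)$ on each side of $S$, integrating from $t=0$. If $\beta<1$, start the first integration at the edge of a tubular neighborhood instead. Then $w'\in\mathcal A^\beta$ and $V(w+w')\in\mathcal A^{\beta+\epsilon-2}$. After finitely many steps $V(w)$ is bounded, and $\gamma=e^{2w}$ is the required weight.

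If $\epsilon>\frac12$, all corrections lie in $W^{2,1}_{loc}$, so $V=q+\Delta w+|\nabla w|^2$ holds in distributions. Also $\nabla w\in L^2_tL^\infty_s$, so multiplication by $e^{\pm w}$ preserves $H^1_{loc}$. Substituting $v=e^{-w}u$ in (1.3) gives the usual weak form.

(ii) Write $dx=J\,ds\,dt$ and $c=a(a-2)/4$ with $|a|<1$. For $\gamma=|t|^a/J$, the function $\gamma^{-1/2}\Delta\gamma^{1/2}-ct^{-2}$ is smooth. ∎

We use the following standard facts about $A_2$ weights. Both $\gamma$ and $\gamma^{-1}$ are doubling and satisfy a reverse Hölder inequality. The weighted Poincaré, Sobolev and Rellich theorems hold. Solutions of (1.3) with $f=0$ obey scale invariant Caccioppoli, supremum and Hölder estimates on small balls ([7], and [10] for the term $V$). In particular, solving the Dirichlet problem with data $1$ on a small ball gives a solution with $v>0$ near any given point.

A *cutoff* is a function $\chi\in C_c^\infty$ with $\partial_t\chi=0$ near $S$. If $Pu\in L^2_{loc}$, then $P(\chi u)\in L^2$, by (1.2) and the weighted Sobolev inequality. We write $\|u\|_E$ for the norm in $L^2(E)$ and $B^-=B\cap\{t<0\}$. In the next two statements, $z$ ranges over $S$ near a fixed point.

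**Lemma 2.2.** *For every $\epsilon>0$ there are $C_\epsilon,\ell_\epsilon>0$ such that, if $\ell<\ell_\epsilon$ and $Pu=0$ in $B(z,2\ell)$, then*
$$\|u\|_{B(z,\ell)}\le\epsilon\|u\|_{B(z,2\ell)}+C_\epsilon\|u\|_{B^-(z,2\ell)}.$$

**Proof.** Otherwise there are counterexamples with $\ell_k\to0$ and $C_\epsilon=k$. Rescale their balls to $B_2=B(0,2)$, with normal $e_n$, and normalize so that $\int_{B_2}\gamma_k=\int_{B_2}\gamma_kv_k^2=1$.

By doubling and (1.2), a subsequence of $\log\gamma_k$ converges locally uniformly off $\{x_n=0\}$. The limit weight $\gamma$ depends only on $x_n$, since the rescaled tangential derivatives are $O(\ell_k\log(1/\ell_k))$. By the reverse Hölder inequality, $\gamma_k^{\pm1}\to\gamma^{\pm1}$ in $L^1$. The Hölder and Caccioppoli estimates give a further subsequence with $v_k\to v$ locally uniformly and $\gamma_k\nabla v_k\rightharpoonup\gamma\nabla v$ in $L^1_{loc}$. Thus $v$ is a nonzero weak solution of $\nabla\cdot\gamma(x_n)\nabla v=0$ which vanishes for $x_n<0$.

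Tangential derivatives of $v$ solve the same equation. Caccioppoli's inequality on $2j$ nested balls, followed by the supremum estimate, gives $|\Delta_{x'}^jv|\le C^{j+1}(2j)!$ near $0$. The equation can be written
$$v(x',t)=-\int_0^t\gamma(t_1)^{-1}\int_0^{t_1}\gamma(t_2)\Delta_{x'}v(x',t_2)\,dt_2\,dt_1 .$$
Iterating $j$ times, we obtain
$$|v(x',t)|\le C^{j+1}\frac{(2j)!}{(j!)^2}\Big(\int_0^t\gamma\int_0^t\gamma^{-1}\Big)^j.$$
The right side tends to zero for small $t$. So $v=0$ near $0$, and classical unique continuation in $\{x_n>0\}$ gives $v=0$, a contradiction. ∎

**Proposition 2.3.** *For every $\theta<1$ there are $c,C>0$ such that, if $\ell$ is small and $Pu=0$ in $B(z,\ell)$, then*
$$\|u\|_{B(z,c\ell)}\le C\|u\|_{B^-(z,\ell)}^\theta\|u\|_{B(z,\ell)}^{1-\theta}.\tag{2.1}$$
*In particular, $P$ has the unique continuation property on connected open subsets of $\Omega\setminus Z$.*

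**Proof.** Rescale to the unit ball, so that $t$ is $C^4$-close to $x_n$. For $t>0$ we have $|\Delta u|\le C_0t^{-2}|u|$. On $B_{1/2}$ put
$$\varrho=|x+e_n|,\qquad\varphi=\varrho^{-2}-1,\qquad h=\tau\varphi+\Lambda(\tau t)^{-2},\qquad\sigma=L/\tau.$$
The large constants $\Lambda,L,\tau$ are chosen in this order. We claim that, with $c_0$ independent of them,
$$\|e^h\Delta w\|^2\ge c_0\int(\tau^3+\Lambda t^{-4})e^{2h}w^2,\qquad w\in C_c^\infty(B_{1/2}\cap\{t>\sigma\}).\tag{2.2}$$

Let $y=e^hw$ and $A=\Delta+|\nabla h|^2$. Splitting $e^h\Delta e^{-h}$ into its symmetric and antisymmetric parts gives
$$\|e^h\Delta w\|^2\ge\|Ay\|^2+\int4h''(\nabla y,\nabla y)+\big(4h''(\nabla h,\nabla h)-\Delta^2h\big)y^2 .$$
For $t>\sigma$,
$$\nabla h=\tau\nabla\varphi+O(\Lambda L^{-3}\tau),\qquad h''=\tau\varphi''+6\Lambda\tau^{-2}t^{-4}dt^2+O(\Lambda L^{-3}\tau),$$
and $\Delta^2h=O(\tau+\Lambda L^{-2}t^{-4})$. The eigenvalues of $\varphi''$ are $6\varrho^{-4}$ along $\nabla\varphi$ and $-2\varrho^{-4}$ across it, and $|\nabla\varphi\cdot\nabla t|$ is bounded below. So the integrand is at least
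$$-9\tau\varrho^{-4}|\nabla y|^2+\big(23\tau\varrho^{-4}|\nabla h|^2+c\Lambda t^{-4}\big)y^2 .$$
Integration by parts gives
$$9\tau\int\varrho^{-4}|\nabla y|^2\le9\tau\int\varrho^{-4}|\nabla h|^2y^2+\|Ay\|^2+C\tau^2\|y\|^2,$$
and (2.2) follows.

Fix $\Lambda$ with $c_0\Lambda\ge4C_0^2$, and then fix $L$. On $\{t\ge0\}$ we have $\varphi\le-c|x|^2$. So there is $b>0$ such that $\varphi\le-b$ when $|x|\ge\frac14$, $t>0$. Put
$$I(\alpha,\beta)=\|e^{\tau\varphi}u\|_{B_{1/2}\cap\{\alpha<t<\beta\}},\qquad E=e^{-b\tau}\|u\|_{B_1}.$$
Apply (2.2) to $u$ multiplied by a function which cuts off in $\frac14<|x|<\frac13$ and in $\sigma<t<2\sigma$. The potential is absorbed by the choice of $\Lambda$. Caccioppoli's inequality on balls of radius $\sigma/4$ bounds the commutator, and we get
$$I(3\sigma,8\sigma)+\tau^{-1/2}I(3\sigma,1)\le C\big(I(0,3\sigma)+E\big).$$

Now cover $B_{1/4}\cap\{0<t<3\sigma\}$, with bounded overlap, by balls of radius $4\sigma$ centered on $S$. On their doubles, $e^{\tau\varphi}$ is bounded and varies by a bounded factor. Lemma 2.2 therefore gives, for large $\tau$,
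$$I(0,3\sigma)\le C\epsilon I(0,8\sigma)+C_\epsilon\|u\|_{B_1^-}+E .$$
For small $\epsilon$, the last two inequalities imply $I(0,1)\le C\tau^{1/2}(\|u\|_{B_1^-}+E)$. Since $\varphi\ge-2c$ on $B_c$,
$$\|u\|_{B_c}\le C\big(e^{3c\tau}\|u\|_{B_1^-}+e^{(3c-b)\tau}\|u\|_{B_1}\big).$$
Optimizing in $\tau$ proves (2.1) with $\theta=1-3c/b$. The two sides of $S$ may be interchanged. ∎

A kernel $K(x,y)$ is a *joint solution* if it solves $P_1u=0$ in $x$ and $P_2u=0$ in $y$. On a product of open sets, a bounded operator on $L^2$ has such a kernel if it maps into solutions of one equation and its transpose maps into solutions of the other. Interior estimates bound the kernel pointwise in terms of the operator norm. The next lemma uses the method of doubly orthogonal expansions, familiar from separately analytic functions [18].

**Lemma 2.4.** *For $j=1,2$, let $A_j,C_j$ be nonempty open subsets of a connected open set $B_j$. Suppose that solutions of $P_ju=0$ in $B_j$ satisfy*
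$$\|u\|_{C_j}\le M\|u\|_{A_j}^{\theta_j}\|u\|_{B_j}^{1-\theta_j},\qquad\theta_1+\theta_2>1.$$
*Let $K$ be a joint solution on $(B_1\times A_2)\cup(A_1\times B_2)$, of operator norm at most $1$ on each product. Then there is a joint solution on $C_1\times C_2$ which agrees with $K$ when $x\in A_1$ or $y\in A_2$. Its operator norm is at most $C(M,\theta_1+\theta_2)$.*

**Proof.** Let $\mathcal H_j$ be the Hilbert space of solutions in $L^2(B_j)$. The restrictions $R_j:\mathcal H_j\to L^2(A_j)$ are injective. The kernel defines contractions $T_1:L^2(A_2)\to\mathcal H_1$ and $T_2:L^2(A_1)\to\mathcal H_2$ with $R_2T_2=T_1^*R_1^*$. Let $\Pi_k$ be the spectral projection of $R_1^*R_1$ for $(4^{-k-1},4^{-k}]$, $k\geq0$, and set
$$K_k=T_2R_1(R_1^*R_1)^{-1}\Pi_k .$$
Then $\|K_k\|\le2^{k+1}$, and $R_2K_k=T_1^*\Pi_k$ is a contraction. Hence
$$\|1_{C_2}K_k\|\le M2^{(k+1)(1-\theta_2)},\qquad\|1_{C_1}\Pi_k\|\le M2^{-k\theta_1}.$$
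Since $K_k=K_k\Pi_k$, the series $\sum1_{C_2}K_k1_{C_1}$ converges in norm, and its kernel is a joint solution.

We have $\sum R_2K_k=T_1^*$, which is the agreement for $y\in A_2$. Also $T_2$ vanishes on $\ker R_1^*$, because $R_2$ is injective. So $\sum K_kR_1^*=T_2$, which is the agreement for $x\in A_1$. ∎

A *Green operator* for $P$ on an open set is a symmetric linear map $G:L^2_c\to L^2_{loc}$ with $PGf=f$. It is locally bounded by the closed graph theorem, and $GPu=u$ for compactly supported $u$. It follows that
$$G_1=G_2\ \text{ on an open set}\quad\Longrightarrow\quad P_1=P_2\ \text{ there}.\tag{2.3}$$
Indeed, if $P_1u=f$ and $u$ has compact support, then $u=G_2f$. The general case follows by using cutoffs.

The local problem has the following hypothesis.

**(H)** In a small ball $B$ centered at $p\in S$, both $P_1$ and $P_2$ are penetrable along $S$ and have Green operators $G_1,G_2$. On $U=B^-$ we have $q_1=q_2$ and $G_1=G_2$.

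A smooth potential is penetrable along any hypersurface, with $\gamma=1$. Put $D=B\cap\{t>0\}$.

**Proposition 2.5.** *Under* (H)*, the kernel (1.4) extends near $(p,p)$ to a joint solution on*
$$\mathcal W=\{x\ne y:\ \min(t(x),t(y))<c|x-y|\}$$
*for some $c>0$. For $x,y\in D$ it satisfies $|K|\le C(t(x)t(y))^{-n/2}$.*

**Proof.** For $z\in S$ near $p$ and small $\ell$, let
$$B_1=B(z,\ell),\qquad B_2=\{\ell<|y-z|<9\ell\},\qquad C_2=\{2\ell<|y-z|<8\ell\},$$
and $A_j=B_j\cap U$. The hypothesis of Lemma 2.4 holds for $j=2$ with some $\theta_2>0$, uniformly in $z$ and $\ell$. To see this, use (2.1) within distance $c\ell$ of $S$. Then use a chain of classical three-ball inequalities in the rest of the shell, where the potential is $O(\ell^{-2})$. By (2.1) again, we can take $C_1=B(z,c\ell)$ with $\theta_1>1-\theta_2$. The lemma extends $K$ to $C_1\times C_2$ with uniformly bounded norm.

If $0\le t(x)<c|x-y|$, with a smaller $c$, take $z$ to be the foot point of $x$ and $\ell=|x-y|/5$. The value $K(x,y)$ is the continuation of $G_2(\cdot,y)$ along the normal segment from $U$ to $x$, so these extensions agree with each other. The case $t(y)<c|x-y|$ is symmetric. Where both constructions apply, both continue $G_1(x,\cdot)$ along the normal segment to $y$, so they also agree. The bound follows from interior estimates on balls of radii $ct(x)$ and $ct(y)$. ∎

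## 3. Continuation to the diagonal

This section takes place inside $D$. We use only that the $q_j$ are smooth there and $|q_j|\le Ct^{-2}$. Put $\rho(x,y)=|x-y|^2/(t(x)t(y))$. Then $\{\rho>R\}\subset\mathcal W$ for large $R$.

**Proposition 3.1.** *The kernel $K$ extends from $\{\rho>R\}$, for large $R$, to a joint solution for all $x\ne y$ in $D$ near $p$. Locally in $D$ it satisfies $|K|\le C|x-y|^{-N}$ for some $N$.*

For a metric with distance function $d(x,y)$, let $\xi^\perp$ be the part of a vector $\xi$ on the product that is orthogonal to $(\nabla_xd,0)$ and $(0,\nabla_yd)$. The second variation formula reads
$$\nabla^2d(\xi,\xi)=\int\big(|W'|^2-\langle\operatorname{Rm}(W,\dot c)\dot c,W\rangle\big),\tag{3.1}$$
where $W$ is the normal Jacobi field along the joining geodesic $c$ with end values $\xi^\perp$. In negative curvature, (3.1) is bounded below by a positive multiple of $|\xi^\perp|^2$.

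The first lemma is a case of the continuation criterion of [14]; see also [4, Prop. 2.2]. We prove it because we need its uniformity.

**Lemma 3.2.** *Let $g$ be conformal to the Euclidean metric. Suppose that $d$ is smooth near $(x_0,y_0)$ and that $\nabla^2d(\xi,\xi)\ge4c|\xi^\perp|^2$ there. Then a joint solution given on $\{d>d(x_0,y_0)\}$ near $(x_0,y_0)$ extends to a neighborhood of this point, where it is bounded by $C\sup|K|$. The neighborhood and $C$ are locally uniform in $g,x_0,y_0$ and depend on the potentials only through their suprema.*

**Proof.** Take normal coordinates at $x_0$ and $y_0$, with first axes along $\nabla_xd$ and $\nabla_yd$. Near the origin,
$$d(x,y)-d(x_0,y_0)\ge\varphi(x)+\varphi(y),\qquad\varphi(x)=x_1+c|x'|^2-\eta x_1^2,\qquad\eta=c/4.$$
In a small ball, $\phi=\varphi-\eta|x|^2$ satisfies $\nabla^2\phi(\nabla\phi,\nabla\phi)+\nabla^2\phi(\zeta,\zeta)>0$ whenever $\zeta\perp\nabla\phi$ and $|\zeta|=|\nabla\phi|$. By [12, Thm. 28.2.3],
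$$\tau^{3/2}\|e^{\tau\phi}w\|\le C\|e^{\tau\phi}\Delta_gw\|$$
for $w$ compactly supported in the ball and $\tau$ large. Up to conformal factors, $P_j$ is $\Delta_g$ plus a bounded potential, so the same estimate holds for $P_j$.

For small fixed $\ell$, consider the following subsets of the ball:
$$A=\{\varphi>\ell\},\qquad B'=\{\varphi>-\ell+\ell^3\},\qquad C'=\{|x'|<\ell^3,\ -\ell^3<x_1<2\ell\}.$$
Cut a solution $u$ off in the layers $\varphi=\pm\ell+O(\ell^3)$, inside $A$ and $B'$ respectively, and near the boundary of the ball. We have $\phi\le\ell-\eta\ell^2/2$ on the first layer and $\phi\le-\ell-\eta\ell^2/2$ on the other two regions. On $C'\setminus A$ we have $\phi\ge-2\ell^3$. Thus
$$\|u\|_{C'}\le C\big(e^{\tau(\ell-\eta\ell^2/3)}\|u\|_A+e^{-\tau(\ell+\eta\ell^2/3)}\|u\|_{B'}\big).$$
This gives the hypothesis of Lemma 2.4 in both variables, with $\theta_j=\frac12+\eta\ell/6$.

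On $(A\times B')\cup(B'\times A)$ we have $\varphi(x)+\varphi(y)>\ell^3$, so $K$ is given there. We obtain a joint solution on $C'\times C'$. By unique continuation for the elliptic operator $P_{1,x}+P_{2,y}$, it equals $K$ where $\varphi(x),\varphi(y)>0$. It therefore equals $K$ on the whole known side near $(x_0,y_0)$. ∎

The local extensions along a level set of $d$ fit together, since each continues $K(x,\cdot)$ along the geodesic rays from $x$. More generally, every extension below continues $K(x,\cdot)$ to a connected set of points $y$, so different extensions agree.

Apply a Kelvin transformation centered at a point of $U$ on the normal through $p$, close to $p$. This preserves the hypotheses, after increasing $R$, and makes $D$ strictly convex near $p$. We may thus assume that $p=0$, that $x_n\ge c|x'|^2$ on $D$, that $t\le x_n$ is concave, and that $\nabla t$ is close to $e_n$. For small $\delta>0$ and $\lambda\ge1$, define
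$$\psi=\delta-x_n,\qquad F=\int_0^\lambda e^{\sigma\psi}d\sigma,\qquad f=\frac1t+F,\qquad g_\lambda=f^2dx^2.\tag{3.2}$$
These metrics are comparable to $t^{-2}dx^2$ near $S$ and for $x_n\ge2\delta$. For $x_n<\delta$ they grow exponentially in $\lambda$. Put
$$\alpha=(tf)^{-1},\qquad\omega=(\lambda^{-2}+\psi^2)^{-1/2},\qquad\kappa=\alpha^4+\omega^2f^{-2}.$$

**Lemma 3.3.** *Uniformly in $\lambda$ and $\delta$, we have $|\partial^jf|\le C_jf^{j+1}$. With norms taken in $g_\lambda$,*
$$\sec\le-c\kappa,\qquad\kappa+|\operatorname{Rm}|\le C,\qquad|\nabla\operatorname{Rm}|+|\nabla\kappa|\le C\kappa,\tag{3.3}$$
$$0\le\partial_\lambda\log f\le C,\qquad|\nabla\partial_\lambda\log f|\le C\kappa^{1/2}.\tag{3.4}$$

**Proof.** Regard $\sigma$ as a random variable on $[0,\lambda]$ with density $e^{\sigma\psi}/F$ and mean $\bar\sigma$. Its variance is comparable to $\omega^2$, and $\mathbb E\sigma^j\le C_j\bar\sigma^j$. For $\psi\le0$ we have $F\asymp\bar\sigma\asymp\omega$. For $\psi\ge0$ we have $F\asymp\omega e^{\lambda\psi}$, $\bar\sigma\asymp\lambda$ and $\lambda-\bar\sigma\asymp\omega$. Since $\lambda/\omega\asymp1+\lambda|\psi|$, in both cases
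$$1\lesssim\omega\lesssim\bar\sigma\lesssim F,\qquad\bar\sigma^3\lesssim\omega^2F,\qquad e^{\lambda\psi}(1+\lambda-\bar\sigma)\lesssim F.\tag{3.5}$$
It follows that $|\partial^jf|/f\lesssim\alpha t^{-j}+\bar\sigma^j\lesssim f^j$. This bounds $\kappa$, $\operatorname{Rm}$ and $\nabla\log\kappa$. It also gives
$$|\nabla\operatorname{Rm}|\lesssim f^{-3}(\alpha t^{-3}+\bar\sigma^3)\lesssim\kappa .$$

In the rest of the proof, derivatives are Euclidean. Let $\beta=1-\alpha=F/f$. For a two-plane $\Pi$,
$$-f^2\sec(\Pi)=\operatorname{tr}_\Pi\nabla^2\log f+|\operatorname{proj}_{\Pi^\perp}\nabla\log f|^2 .$$
By the concavity of $t$ and the formula for the Hessian of the logarithm of a sum,
$$\nabla^2\log f\ge\alpha t^{-2}dt^2+c\beta\omega^2dx_n^2,\qquad\nabla\log f=-(\alpha/t)\nabla t-\beta\bar\sigma e_n .$$
If the projection of $e_n$ on $\Pi$ has length at least $\frac12$, use the first term in the curvature formula. Otherwise use the second. In either case $-f^2\sec\gtrsim(\alpha/t)^2+\beta^2\omega^2$. This is comparable to $f^2\kappa=(\alpha/t)^2+\omega^2$, because $\omega\lesssim1/t$ when $\beta\le\frac12$.

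Finally, $\partial_\lambda\log f=e^{\lambda\psi}/f$ is bounded by (3.5). Its gradient is
$$\frac{e^{\lambda\psi}}f\Big(\frac\alpha t\nabla t-(\lambda-\bar\sigma+\alpha\bar\sigma)e_n\Big)=O\Big(\frac\alpha t+1+\alpha\bar\sigma\Big).$$
Since $2\alpha\bar\sigma\le\alpha/t+\bar\sigma^2/f\lesssim\alpha/t+\omega$, we obtain (3.4). ∎

The metrics thus have uniformly bounded geometry. Their distance functions $d=d_\lambda$ are smooth for $0<d<8r$, where $r$ is small and independent of $\lambda$ and $\delta$. On such a geodesic, $\kappa$ varies by a bounded factor; we write $\kappa=\kappa(x)$. On the product, with metric $g_\lambda\oplus g_\lambda$, set
$$Q=\Delta_x-\Delta_y,\qquad\Delta=\Delta_x+\Delta_y,\qquad Y_\pm=(\nabla_xd,\pm\nabla_yd).$$
Then $Y_-d=0$ and $Y_+d=2$. We claim that
$$\nabla^2d(\xi,\xi)\ge c\kappa d|\xi^\perp|^2,\qquad|\nabla^2d|\le C/d,\qquad|Qd|\le C\kappa d^2.\tag{3.6}$$
The first two bounds follow from (3.1) and (3.3). For the third, $\Delta_xd$ is a sum of minima of the index form (3.1), over normal fields with a given unit value at $x$ and value $0$ at $y$. The minimizers satisfy $|W|\le1$. Reflecting one of them in the midpoint, in a parallel frame, changes its index by $O(\kappa d^2)$, since the curvature varies by $O(\kappa d)$. The same holds with $x$ and $y$ exchanged, which proves the claim.

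**Lemma 3.4.** *There is an integer $N_0$ with the following property. Let $r$ be small and $m=(d-r)_+^{N_0}$. If $u$ is smooth with compact support in $\{r\le d<8r\}$, then*
$$\int m\big[(Y_-u)^2+\kappa|\nabla u|^2+r^{-2}\kappa u^2\big]\le C\int m\big[(Qu)^2+r^2\kappa(\Delta u)^2\big],\tag{3.7}$$
*with $C$ independent of $r$, $\lambda$ and $\delta$.*

**Proof.** Let $\mathsf J(\xi_1,\xi_2)=(\xi_1,-\xi_2)$. Then
$$\operatorname{div}\Big(Y_-u\,\mathsf J\nabla u-\tfrac12\langle\mathsf J\nabla u,\nabla u\rangle Y_-\Big)=Qu\,Y_-u+\nabla^2d(\mathsf J\nabla u,\mathsf J\nabla u)-\tfrac12Qd\,\langle\mathsf J\nabla u,\nabla u\rangle .$$
The inner product of this vector field with $\nabla d$ is $(Y_-u)^2$. Multiply by $m$ and integrate. By (3.6) and $m'\ge m/(7r)$,
$$\int m\big[r^{-2}(Y_-u)^2+\kappa|(\nabla u)^\perp|^2\big]\le C\int m\big[r\kappa|\nabla u|^2+(Qu)^2\big].\tag{3.8}$$

Next let $m_1=(d-r)_+^{N_0+1}/(N_0+1)$, so that $m_1\le7rm/N_0$. Multiply the identity
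$$\operatorname{div}\Big(Y_+u\,\nabla u-\tfrac12|\nabla u|^2Y_+\Big)=\Delta u\,Y_+u+\nabla^2d(\nabla u,\nabla u)-\tfrac12\Delta d\,|\nabla u|^2$$
by $\kappa m_1$ and integrate. The inner product of this field with $\nabla d$ is $|\nabla u|^2-(Y_-u)^2-2|(\nabla u)^\perp|^2$. The terms coming from $\nabla^2d$ and $\nabla\kappa$ are at most $CN_0^{-1}\int\kappa m|\nabla u|^2$. For large $N_0$, therefore,
$$\int\kappa m|\nabla u|^2\le C\int\kappa m\big[(Y_-u)^2+|(\nabla u)^\perp|^2+r^2(\Delta u)^2\big].\tag{3.9}$$
In the same way, integrating $\operatorname{div}(\kappa m_1u^2Y_+)$ gives $\int\kappa mu^2\le Cr^2\int\kappa m|\nabla u|^2$. Insert (3.8) in (3.9) and take $r$ small to obtain (3.7). ∎

**Proof of Proposition 3.1.** The radius $r$ will be fixed in Step 3, depending only on the constants above and on $\sup t^2|q_j|$. We then choose $\epsilon$, and finally $\delta$.

*Step 1. For every $\epsilon>0$, $K$ extends near $(p,p)$ to $\{\rho>\epsilon\}$, with $|K|\le C(t(x)t(y))^{-n/2}$.*

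Take $x_0\in D$ close to $p$ and dilate by $1/t(x_0)$ about its foot point. On any fixed hyperbolic ball about $x_0$ in the tangent half-space, the potentials are uniformly bounded. On that ball, $\cosh^{-1}(1+\rho/2)$ converges to the hyperbolic distance $d$ as $x_0\to p$. So $K$ is given on $\{d>R'\}$ in a hyperbolic ball that is as large as we wish.

Lemma 3.2 lowers $R'$ by an amount that is bounded below while $R'$ stays in a compact subset of $(0,\infty)$. Each application shrinks the ball by a bounded distance and multiplies the supremum by a constant. A number of applications independent of $x_0$ proves the claim.

*Step 2. For every $\lambda\geq1$, $K$ extends to $\{d_\lambda>r/2,\ x_n<4\delta\}$.*

We have $f\le3/t$ on
$$\mathcal Z_\lambda=\{x_n>2\delta\}\cup\{t<e^{-2\lambda}\},$$
and everywhere when $\lambda=1$. Choose $\epsilon$ so small that, at points $x$ where $f\le3/t$, the inequality $d_\lambda(x,y)>r/4$ implies $\rho>\epsilon$. Then choose $\delta$ so small that $D\cap\{x_n<5\delta\}$ lies well inside the neighborhood of Step 1. The claim now holds for $\lambda=1$.

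Fix $\lambda_1$. For $\lambda\le\lambda_1$ there is nothing to prove when $x\in\mathcal Z_{\lambda_1}$. The remaining points $x$ form a compact subset of $D$. Over this set, (3.6) and Lemma 3.2 extend $K$ across $\{d_\lambda=r/2\}$, uniformly in $\lambda\le\lambda_1$. Finitely many steps reach $\lambda_1$.

Since $f\to\infty$ for $x_n<\delta$ as $\lambda\to\infty$, the kernel is now defined there for all $y\ne x$ near $p$.

*Step 3. The growth estimate.*

Put $\tilde K=(f(x)f(y))^{1-n/2}K$. By conformal covariance, $\Delta_x\tilde K=b_1(x)\tilde K$ and $\Delta_y\tilde K=b_2(y)\tilde K$, where
$$b_j=\tfrac{n-2}{4(n-1)}\operatorname{Scal}-f^{-2}q_j .$$
We have $|f^{-2}q_j|\le C\alpha^2\le C\kappa^{1/2}$. Together with (3.3), this gives, for $d<8r$,
$$(Q\tilde K)^2+\kappa(\Delta\tilde K)^2\le C\kappa\tilde K^2.\tag{3.10}$$
Let $E_\lambda(a,b)$ be the integral of
$$e_\lambda=(Y_-\tilde K)^2+\kappa\big(|\nabla\tilde K|^2+\tilde K^2\big)$$
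over $\{a<d_\lambda<b,\ x_n<3\delta,\ t(x)>e^{-2\lambda}/2\}$.

Apply (3.7) to $u=\chi_0(d)\chi_1(x)\tilde K$. Here $\chi_0=1$ on $[0,4r]$ and $\chi_0=0$ on $[7r,\infty)$. The function $\chi_1$ cuts off in $2\delta<x_n<3\delta$ and in $e^{-2\lambda}/2<t<e^{-2\lambda}$. We fix $r$ so small that the terms (3.10) are absorbed on the left.

Since $[Q,\chi_0]=2\chi_0'Y_-+\chi_0'Qd$, the commutators with $\chi_0$ contribute at most $CE_\lambda(4r,8r)$. All terms from the region $\chi_1\ne1$ lie over $\mathcal Z_\lambda$ and are $O(e^{C\lambda})$ by Step 1. Hence
$$E_\lambda(2r,8r)\le CE_\lambda(4r,8r)+Ce^{C\lambda}.\tag{3.11}$$

By (3.4), there is a fixed $\eta>0$ such that $g_{\lambda+\eta}=e^{2\phi}g_\lambda$ with $0\le\phi\le\log2$ and $|\nabla\phi|\le C\kappa^{1/2}$. The geodesics of $g_{\lambda+\eta}$ have $g_\lambda$-curvature $O(\kappa^{1/2})$. So the new field $Y_-$ is $e^{-\phi(x)}$ times the old one, up to an error $O(\kappa^{1/2})$. The weights $\kappa$ and the volume forms of the two metrics are comparable. It follows that $e_{\lambda+\eta}\le Ce_\lambda$. As $d_\lambda\le d_{\lambda+\eta}\le2d_\lambda$, we get
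$$E_{\lambda+\eta}(4r,8r)\le CE_\lambda(2r,8r)+Ce^{C\lambda}.$$
Iterating this with (3.11) gives $E_\lambda(2r,8r)\le Ce^{C\lambda}$.

Let $x$ lie in a compact subset of $D\cap\{x_n<\delta\}$, and let $y$ be close to $x$. For large $\lambda$ we have $e^{c\lambda}\le f\le e^{C\lambda}$ and $\kappa\ge e^{-C\lambda}$ near $x$. Thus $d_\lambda(x,y)=5r$ for some $\lambda\le C\log(1/|x-y|)$. Interior estimates now give $|K(x,y)|\le C|x-y|^{-N}$. ∎

## 4. Uniqueness for conormal potentials

**Proposition 4.1.** *Under* (H)*, $P_1=P_2$ near $p$.*

**Proof.** By Props. 2.5 and 3.1, there is a ball $B'$ about $p$ such that, for $x\in D$ near $p$, $K(x,\cdot)$ solves $P_2u=0$ in $B'\setminus\{x\}$. The symmetric statement holds in the other variable.

If $P_2u=0$ near $p$, define $Tu$ by (1.5), with a cutoff $\chi$ that equals $1$ near $p$ and has small support. Then $P_1Tu=0$ near $p$, and $Tu=G_2P_2(\chi u)=u$ on $U$. For $x\in D$, Green's formula allows us to replace $\chi$ by a cutoff to an arbitrarily small ball about $x$. By Prop. 3.1, $Tu(x)=0$ whenever $u$ vanishes at $x$ to a sufficiently high order, which can be chosen locally independent of $x$.

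Fix $\chi$ and a ball $U'\subset U\cap B'$ disjoint from its support. By unique continuation,
$$TG_2(\cdot,y)=G_1(\cdot,y),\qquad y\in U',$$
in a ball $B''$ about $p$. Put $\mathcal O=B''\cap D$. For $x\in\mathcal O$, the value $G_1(x,y)$ is thus a linear function, independent of $y$, of a fixed finite jet of $G_2(\cdot,y)$ at $x$.

Take any open subset of $\mathcal O$. Shrink it so that these jets span a space of constant dimension, with a smooth frame coming from finitely many $y$. We obtain a differential operator $A$ with smooth coefficients and, by symmetry, another one $A'$, such that
$$G_1(\cdot,y)=AG_2(\cdot,y),\qquad G_2(\cdot,y)=A'G_1(\cdot,y),\qquad y\in U'.\tag{4.1}$$

We need the following observation.

$(\ast)$ *If $L$ has order at most $m$ and $L_xG_j(x_0,y)=0$ for all $y\in U'$, then the part of degree $m$ of the symbol of $L$ at $x_0\in\mathcal O$ is divisible by $|\xi|^2$.*

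Indeed, unique continuation in $y$ shows that the distribution $\phi\mapsto(LG_j\phi)(x_0)$ is supported at $x_0$. It therefore equals $(L'\phi)(x_0)$ for some differential operator $L'$. Taking $\phi=P_j\phi'$ gives $L=L'P_j$ at $x_0$, which proves $(\ast)$.

Using the equations, reduce $A$ and $A'$ to order at most one in $\partial/\partial x_n$. By (4.1), $A'A-1$ annihilates $G_2(\cdot,y)$, so neither operator vanishes on an open set. Shrink the open set again so that they have exact orders $m$ and $m'$. Neither principal symbol is divisible by $|\xi|^2$, which is irreducible in $\mathbb R[\xi]$ for $n\ge2$. Hence their product is not divisible by it, and $(\ast)$ forces $m=m'=0$.

So $A$ is multiplication by a nonvanishing function $a$. Applying $P_1$ to (4.1) gives
$$\big(2\nabla a\cdot\nabla+\Delta a+(q_1-q_2)a\big)G_2(\cdot,y)=0.$$
By $(\ast)$, first $\nabla a=0$ and then $q_1=q_2$. This holds on a dense subset of $\mathcal O$, so $q_1=q_2$ on $\mathcal O$. By unique continuation, $G_1=aG_2$ on $\mathcal O\times U'$, with a single constant $a\ne0$.

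It remains to determine $a$. Unique continuation from $U'$ gives
$$K(x,y)=aG_2(x,y)\quad(x\in\mathcal O),\qquad K(x,y)=a^{-1}G_1(x,y)\quad(y\in\mathcal O).\tag{4.2}$$
The two Green functions have the same leading singularity on the diagonal, so $a^2=1$. Also, by (4.2), $Tu=au$ on $D$ near $p$ for every local solution $u$.

Suppose that $a=-1$. Choose solutions $u_j=\gamma_j^{1/2}v_j$ of $P_ju_j=0$ with $v_j>0$ near $p$. Then $Tu_2/u_1=-\operatorname{sgn}(t)\,u_2/u_1$ is continuous and changes sign across $S$. Hence $u_2/u_1\to0$ at $p$. By symmetry $u_1/u_2\to0$ as well, which is impossible.

Thus $a=1$, and (1.4) and (4.2) give $G_1=G_2$ on $B''$. Now apply (2.3). ∎

**Proof of Theorem 1.** We first construct Green operators that agree near the boundary. Shrink $\Gamma$, and let $W\subset\Omega$ be a small connected one-sided neighborhood of it, disjoint from $H_1\cup H_2$, on which $q_1=q_2=0$. A harmonic function in $W$ with zero Cauchy data on $\Gamma$ vanishes. Hence $\mathcal N_1$ and $\mathcal N_2$ have the same restrictions to $W$.

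Choose bases $n_i^j$ of $\mathcal N_j$ with $n_i^1=n_i^2$ on $W$. By unique continuation, there are dual functions $e_i\in C_c^\infty(W_0)$, where $W_0\Subset W$ is a ball. Let $G_jf$ be the unique $u\in X_j$ satisfying
$$P_ju=f-\sum_i\langle f,n_i^j\rangle e_i,\qquad u|_{\partial\Omega}=0,\qquad u\perp e_i\ \text{ for all }i.$$
By (X2), $G_j$ is a Green operator on the connected set $M=\Omega\setminus(Z_1\cup Z_2\cup\overline{W_0})$.

Let $f\in L^2_c(W)$ and $u_j=G_jf$. The functions $P_ju_j$ are equal and supported in $W$. Suppose that $g\in H^{1/2}(\partial\Omega)$ is supported in $\Gamma$ and orthogonal to all $\partial_\nu n_i^1$. By (X1)–(X3), it is the boundary value of a solution $w_1\in X_1$. By hypothesis there is a solution $w_2\in X_2$ with the same Cauchy data, and $w_1=w_2$ on $W$. Green's formula gives
$$\langle\partial_\nu u_1,g\rangle=\int w_1P_1u_1=\int w_2P_2u_2=\langle\partial_\nu u_2,g\rangle .$$
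So $\partial_\nu(u_1-u_2)$ is a combination of the $\partial_\nu n_i^1$ on $\Gamma$, and $u_1-u_2$ is the same combination of the $n_i^1$ on $W$. Since it is orthogonal to the $e_i$, it vanishes. Thus $G_1=G_2$ on $W\setminus\overline{W_0}$.

Consider the open subset of $M$ on which $P_1=P_2$ locally, and let $\mathcal U$ be its component containing $W\setminus\overline{W_0}$. On $\mathcal U\times\mathcal U$, the difference $G_1-G_2$ is a joint solution. It vanishes by unique continuation in each variable.

Suppose that $\mathcal U$ has a boundary point in $M\setminus(S_1\cup S_2)$. Then some small ball in $\mathcal U$ touches $\partial\mathcal U$ at such a point $p$. Prop. 4.1, with the boundary sphere as hypersurface, gives $p\in\mathcal U$, a contradiction. So $\mathcal U$ contains every component of $M\setminus(S_1\cup S_2)$ that it meets.

Let $\Sigma$ be the set of points of $S_1\cap S_2\cap M$ near which $S_1$ and $S_2$ do not coincide. It is closed in $M$ and nowhere dense in $S_1$. Hence it does not separate locally, and $M\setminus\Sigma$ is connected. Near a point of $(S_1\cup S_2)\cap M$ outside $\Sigma$, both operators are penetrable along a single hypersurface. If this point lay on $\partial\mathcal U$, one side would be in $\mathcal U$, and Prop. 4.1 would again give a contradiction. Therefore $\mathcal U\supset M\setminus\Sigma$.

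Since $\Sigma$ has measure zero, $G_1=G_2$ on $M$. By (2.3), $P_1=P_2$ on $M$, and so on $\Omega\setminus(Z_1\cup Z_2)$.

Next let $u\in X_1$ satisfy $Pu=0$ near $Z_1\cup Z_2$. After subtracting an element of $X_1\cap X_2$, using (X1), we may assume that $u$ vanishes near $\partial\Omega\cup\overline{W_0}$. Then $f=Pu$ is orthogonal to $n_i^1$, and $n_i^1=n_i^2$ by unique continuation. Thus $u=G_1f=G_2f$ on $M$, and both sides are harmonic near $\overline{W_0}$. So $u\in X_2$. The reverse inclusion is symmetric.

The statement about conormal potentials follows from Prop. 2.1. Suppose finally that the orders lie in the smaller ranges. Near a point outside $Z_1\cup Z_2$, take a common solution $u\in H^1$ which is bounded above and below by positive constants. Testing both equations with $\phi/u$, $\phi\in C_c^\infty$, gives $\langle q_1-q_2,\phi\rangle=0$. Thus $q_1-q_2\in L^1+H^{-1}$ is supported in submanifolds of codimension at least two. These have zero capacity, so there are functions with values in $[0,1]$, equal to $1$ near them, that tend to zero in $H^1$ and almost everywhere. Multiplying a test function by them shows that $q_1=q_2$. ∎

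**Proof of Theorem 2.** The potentials $q_j=-\gamma_j^{-1/2}\Delta\gamma_j^{1/2}$ are penetrable, with $V=0$. The functions of finite energy that vanish on $\partial\Omega$ form a Hilbert space $\mathcal E_j$. It embeds in $L^2_{loc}(\Omega\setminus Z_j;\gamma_j)$, by the Poincaré inequality and connectedness.

Let $X_j$ consist of those $u=\gamma_j^{1/2}v\in\mathcal D$ for which $v$ has finite energy and satisfies the weak equation against all of $\mathcal E_j$. By the Riesz representation theorem, $X_j$ is admissible with $\mathcal N_j=0$. By polarization, the Cauchy data agree. Theorem 1 shows that $\gamma_1^{1/2}$ and $\gamma_2^{1/2}$ solve the same equation on $\Omega\setminus(Z_1\cup Z_2)$. They agree near $\partial\Omega$, and hence everywhere by Prop. 2.3. ∎

**Remark 4.2.** Admissible spaces exist whatever the behavior of $q$ at $Z\ne\emptyset$. Let $\Omega_j=\{x\in\Omega:\operatorname{dist}(x,Z)>\epsilon_j\}$. By strict domain monotonicity of eigenvalues, we can choose $\epsilon_j\downarrow0$ so that the Dirichlet problem on $\Omega_j$ has an inverse $E_j$. On $L^2(\Omega_{j-1})$, the operator $E_{j+1}-E_j$ is compact and symmetric, and its range consists of solutions on $\Omega_j$ that vanish on $\partial\Omega$.

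Every point outside $\Omega_j$ can be joined to $Z$ outside $\Omega_j$. So Prop. 2.3 and the usual duality argument give Runge approximation by solutions on $\Omega\setminus Z$ that vanish on $\partial\Omega$. Hence $E_{j+1}-E_j$ is within $2^{-j}$ of a finite sum $F_j$ of operators $\pm u\otimes u$ formed from such solutions. The limit of $E_j-\sum_{i<j}F_i$ is a symmetric right inverse of $P$. Its range and the functions in (X1) span an admissible space.

## 5. Non-uniqueness at the critical order

Let $S$ be the smooth connected boundary of a domain $\Omega_0\Subset\Omega$, and let $Z=\emptyset$. The finite part of $t^{-2}$ belongs to $I^1(S)$, so part (i) below shows that Theorem 1 fails for $\mu=1$. It extends the example of [9] to the endpoint, and the constant $\frac34$ matches Prop. 2.1(ii). This constant is the classical threshold for quantum confinement; see [16] and its references. For warped products, a borderline similar to that in (ii) was studied in [6].

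In (ii) we take the infimum defining $Q_\gamma$ over $H^1(\Omega)\cap C^1(\Omega)$. For $|a|<1$ this gives the same quantity as before, since smooth functions are dense in $H^1(\gamma)$.

**Proposition 5.1.** (i) *Let $q=-ct^{-2}$ near $S$, with $c\ge\frac34$. Then $\Delta+q$, with the Dirichlet condition on $\partial\Omega$, has exactly one self-adjoint realization in $L^2(\Omega)$. Its Cauchy data do not depend on $q$ inside $\Omega_0$.*

(ii) *Let $\gamma=|t|^a$ near $S$, with $|a|\ge1$. Then $Q_\gamma$ does not depend on $\gamma$ inside $\Omega_0$.*

**Proof.** (i) Suppose that $u$ and $(\Delta+q)u$, computed off $S$, lie in $L^2$. Let $\chi$ be a cutoff to a collar of $S$, and put $\phi=\chi\,(\min(|t|/\epsilon,1)-\delta)_+$. Integration by parts gives
$$\int|\nabla(\phi u)|^2+c\int\frac{\phi^2u^2}{t^2}=\int|\nabla\phi|^2u^2-\int\phi^2u\,(\Delta+q)u .$$
Hardy's inequality in $t$, applied to $J^{1/2}\phi u$, bounds the first term from below by $\frac14\int\phi^2u^2t^{-2}-C\|u\|^2$. Let $\delta\to0$. Since $c+\frac14\ge1$, the terms from $|t|<\epsilon$ may be dropped, leaving
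$$\int_{|t|>\epsilon}\chi^2u^2t^{-2}\le C$$
uniformly in $\epsilon$.

So $u/t\in L^2$, and Caccioppoli's inequality on Whitney balls gives $\nabla u\in L^2$ near $S$. Thus the maximal domain lies in the form domain, and the Friedrichs extension is the only realization. It is the direct sum of the Dirichlet realizations on the two sides of $S$, so its Cauchy data depend only on $q$ outside $\Omega_0$.

(ii) If $a\ge1$, logarithmic cutoffs give smooth functions $\chi_\epsilon$ which vanish near $\overline{\Omega_0}$, equal $1$ at distance greater than $\epsilon$ from it, and satisfy $\int\gamma|\nabla\chi_\epsilon|^2\to0$. Replacing a competitor $v$ by $\chi_\epsilon v$ shows that only the energy outside $\Omega_0$ matters.

If $a\le-1$, a $C^1$ competitor of finite energy has $\nabla v=0$ on $S$, and so is constant on $S$. Replacing it by that constant in $\Omega_0$ gives another competitor, with no energy there. Again $Q_\gamma$ depends only on $\gamma$ outside $\Omega_0$. ∎
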